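\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sb}{{\mathcal S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{The threshold in Mahler's problem on fractional parts of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b\ge 2$ be an integer. Mahler's problem asks for which $\alpha>1$ there is a real $\xi\ne0$ with $\{\xi\alpha^n\}<1/b$ for all $n\ge 0$. Tijdeman showed that $\alpha\ge b+1$ is sufficient, while a counting heuristic suggests that $\alpha>b$ should be enough. We prove that the true threshold is
\[
b+\frac12+O\left(\frac{(\log b)^2}{b}\right).
\]
First, we improve Tijdeman's theorem for every non-integer $\alpha>2$. In the classical case $b=2$, this lowers the bound $3$ to $\sqrt7$. Then we construct Pisot numbers for which the new estimate is sharp up to the second order. We also give, for each $b\ge 6$, an explicit quartic unit greater than $b$ for which no $\xi$ exists.
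\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
We write $\lfloor x\rfloor$, $\lceil x\rceil$ and $\{x\}$ for the floor, the ceiling and the fractional part of $x\in\R$. Fix $\alpha>1$ and an integer $b\ge2$. We call $\xi\neq0$ a {\bf $Z_b$-number} for $\alpha$ if
\[
0\le \{\xi\alpha^n\}<\frac1b\qquad (n=0,1,2,\dots),
\]
or equivalently, if $b$ divides all the integers $\lfloor b\xi\alpha^n\rfloor$. Mahler \cite{Mahler} asked whether $3/2$ has a positive $Z_2$-number. His question is still open, and it has led to the study of
\[
\tau(\alpha)=\inf_{\xi\ne0}\ \limsup_{n\to\infty}\{\xi\alpha^n\}
\]
and of the set $\Sb_b$ of all $\alpha>1$ without $Z_b$-numbers. The results closest to this paper are the following.
\begin{itemize}
\item[(i)] For each $\alpha>2$ there is $\xi>0$ with $\{\xi\alpha^n\}\le 1/(\alpha-1)$ for all $n\ge0$ (Tijdeman \cite{Tijdeman}). Hence $\Sb_b\subset(1,b+1)$.
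\item[(ii)] For coprime integers $p>q\ge2$ and $\xi>0$, the largest and the smallest limit points of $\{\xi(p/q)^n\}$ differ by at least $1/p$ (Flatto, Lagarias and Pollington \cite{FLP}).
\item[(iii)] Dubickas \cite{Dubickas} found explicit elements of $\Sb_2\cap(1,2)$, and explicit numbers in $(5/4,3)$ which are not in $\Sb_2$.
\end{itemize}
Further existence results for rational ratios are due to Pollington \cite{Pollington} and Flatto \cite{Flatto}. See \cite[Chapter 3]{Bugeaud} for a survey.

\subsection{The threshold problem}
How large must $\alpha$ be to guarantee a $Z_b$-number? Put
\[
\beta(b)=\inf\{A\ge1\mid \text{every $\alpha>A$ has a $Z_b$-number}\}.
\]
By (i), $\beta(b)\le b+1$. On the other hand, multiplication by $\alpha$ stretches a set by the factor $\alpha$, and each condition $\{\xi\alpha^n\}<1/b$ should retain the proportion $1/b$ of it. This count suggests that $Z_b$-numbers exist once $\alpha>b$, and that $\tau(\alpha)\le 1/\alpha$. The results above leave the range $b<\alpha<b+1$ undecided. To our knowledge, no element of $\Sb_b$ greater than $b$ was known for any $b$, nor was it known whether $b+1$ can be lowered.

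\subsection{Results and organization of the paper}
We show that {\bf the threshold is neither $b$ nor $b+1$, but asymptotically $b+1/2$}. More precisely, Corollary \ref{Threshold} gives
\[
b+\frac12-C\frac{(\log b)^2}{b}\ \le\ \beta(b)\ \le\ \sqrt{b^2+b+1}
\]
for all large $b$, with an absolute constant $C$.

In \S\ref{Setup} we recall how fractional parts are recovered from a two-sided sequence of integer digits. In \S\ref{Exist} we give {\bf an improvement of (i) for every non-integer $\alpha>2$} (Theorem \ref{Upper}). The observation is that when an interval is cut in two, the two pieces together can still hit the next target. In particular, every $\alpha>\sqrt7$ has a $Z_2$-number.

In \S\ref{Quartic} we show that {\bf the counting heuristic fails for every $b\ge6$}, by an explicit quartic Pisot unit (Theorem \ref{Unit}). Theorem \ref{Lower} states that {\bf Theorem \ref{Upper} is sharp up to the second order}, and \S\ref{Proofs} contains its proof. There we first prescribe the kernel which turns digits into fractional parts, and only afterwards look for a Pisot number having nearly this kernel. Three forbidden words force the digits to become constant, and a non-real dominant conjugate excludes the constant tail.

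For $2\le b\le5$ we obtain only the upper bound. In particular, we do not decide whether $\Sb_2$ contains a number greater than $2$, and we prove nothing about $3/2$.

\section{Basic setup: digits of a geometric progression}
\label{Setup}
For a real Laurent series $F=\sum_{j\in\Z}F_jz^j$, put $\|F\|_1=\sum_j|F_j|$. The series of finite norm form a Banach algebra, which acts on bounded sequences $x=(x_n)_{n\in\Z}$ by
\[
(Fx)_n=\sum_{j\in\Z}F_jx_{n-j}.
\]
We write $F\succeq0$ if all $F_j$ are non-negative. In an identity between series, $O(\delta)$ stands for a series of norm $O(\delta)$.

Let $\alpha$ be a Pisot number, that is, a real algebraic integer greater than $1$ whose other conjugates $\alpha_2,\dots,\alpha_d$ lie in the open unit disc. Let $P$ be its minimal polynomial and put
\begin{equation}\label{Phi}
\Phi(z)=-z^{d-1}P(1/z)\in\Z[z,z^{-1}].
\end{equation}
As $\Phi$ has no zero on the unit circle, it is invertible in our algebra. The next lemma is a form of a formula of Kaneko \cite{Kaneko}. Akiyama and Kaneko \cite{AK} combined this formula with forbidden words to study the distance from $\xi\alpha^n$ to the nearest integer, and we use it in the same way. See also the homoclinic codings in \cite{Schmidt}.

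\begin{lem}\label{Formula}
Let $\xi\in\R$ and $x_n=\{\xi\alpha^n\}$ for $n\in\Z$. Then $s=\Phi x$ is a bounded sequence of integers and $x=\Phi^{-1}s$.
\end{lem}
\begin{proof}
Since $\Phi(1/\alpha)=0$, we have $s_n=-\sum_j\Phi_j\lfloor\xi\alpha^{n-j}\rfloor$. The rest is clear.
\end{proof}

We call $s_n$ the {\bf digits} of $\xi$. Their periodic tails will be excluded by the following standard argument.

\begin{lem}\label{Sign}
Suppose that $d\ge2$, $h\in\{1,2\}$, and $\alpha_2^h,\dots,\alpha_d^h$ are distinct. Let $\lambda\ne0$ be real, and let $e$ be a bounded sequence with $e_n\equiv\lambda\alpha^n\pmod 1$ and $(\Phi e)_n=0$ for large $n$. If $e_{hn}\ge0$ for all large $n$, or $e_{hn}\le0$ for all large $n$, then $\alpha_j^h>0$ for some $\alpha_j$ of maximal modulus among $\alpha_2,\dots,\alpha_d$.
\end{lem}
\begin{proof}
For large $n$, the integers $\lambda\alpha^n-e_n$ satisfy the recurrence with characteristic polynomial $P$. Since the trace form is non-degenerate, they are equal to $\mathrm{Tr}(\mu\alpha^n)$ for some $\mu\in\Q(\alpha)$. As $e$ is bounded, $\mu=\lambda\neq0$. Therefore
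\[
e_{hn}=-\sum_{j=2}^d\mu_j\alpha_j^{hn}
\]
for large $n$, where the conjugates $\mu_j$ of $\mu$ are non-zero. Thus the poles of $\sum_{n\ge0}e_{hn}z^n$ are exactly $\alpha_2^{-h},\dots,\alpha_d^{-h}$. By Pringsheim's theorem, one of the poles nearest to the origin is positive.
\end{proof}

\section{Existence of $Z_b$-numbers: general ratio case}
\label{Exist}
For $\alpha>2$, put $m=\lfloor\alpha\rfloor$ and
\[
t(\alpha)=\frac1{\alpha-1}\max\left\{\alpha-m,\ \frac{m+1}{\alpha+1}\right\}.
\]
We have $t(\alpha)\le1/(\alpha-1)<1$, and the first inequality is strict unless $\alpha\in\Z$.

\begin{theorem}\label{Upper}
Let $\alpha>2$, and let $(c_n)_{n\ge0}$ be any real sequence. Then there is $\xi>0$ such that $\xi\alpha^n\in[c_n,c_n+t(\alpha)]+\Z$ for all $n\ge0$. In particular, $\tau(\alpha)\le t(\alpha)$.
\end{theorem}
\begin{proof}
We refine the nested interval argument of \cite{Tijdeman}. The number $t=t(\alpha)$ satisfies
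\begin{equation}\label{Two}
\alpha(1-t)+t\le m\le(\alpha^2-1)t-1 .
\end{equation}
Comparing the outer terms, we get $t\ge(\alpha+1)/(\alpha^2+\alpha-2)$, and so $\alpha t>1$.

Put $U_n=[c_n,c_n+t]+\Z$ and let $I$ be a component of $U_n$. We claim that either $\alpha I$ contains a component of $U_{n+1}$, or $\alpha(\alpha I\cap U_{n+1})$ contains a component of $U_{n+2}$.

Assume that the first alternative fails. Write $\alpha I=[u,u+\alpha t]$ and let $[v,v+t]$ be the component of $U_{n+1}$ with $v<u\le v+1$. Then $u+\alpha t<v+1+t$. From $\alpha t>1$ we see that $u<v+t$ and $v+1<u+\alpha t$. Hence $\alpha I\cap U_{n+1}$ contains $[u,v+t]$ and $[v+1,u+\alpha t]$. Multiplied by $\alpha$, these pieces become
\[
J_1=[\alpha u,\ \alpha(v+t)],\qquad J_2=[\alpha(v+1),\ \alpha u+\alpha^2t].
\]
Take $w\equiv c_{n+2}\pmod 1$ with $\alpha u\le w<\alpha u+1$. If $w+t\le\alpha(v+t)$, then $[w,w+t]\subset J_1$. Otherwise (\ref{Two}) gives
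\[
w+m>\alpha(v+t)-t+m\ge\alpha(v+1)
\]
and
\[
w+m+t<\alpha u+1+m+t\le\alpha u+\alpha^2t,
\]
so that $[w+m,w+m+t]\subset J_2$. This proves the claim.

Start with a component of $U_0$ in $(0,\infty)$ and apply the claim repeatedly. Dividing each chosen component of $U_n$ by $\alpha^n$, we obtain nested closed intervals. Their common point is the required $\xi$.
\end{proof}

\begin{cor}\label{Root}
For any integer $b\ge2$, every $\alpha>\sqrt{b^2+b+1}$ has a positive $Z_b$-number. In particular, $\beta(2)\le\sqrt7$.
\end{cor}
\begin{proof}
If $\sqrt{b^2+b+1}<\alpha<b+1$, then $m=b$, and both $(\alpha-b)/(\alpha-1)$ and $(b+1)/(\alpha^2-1)$ are less than $1/b$. If $\alpha>b+1$, then $t(\alpha)\le1/(\alpha-1)<1/b$. In both cases we apply Theorem \ref{Upper} with $c_n=0$. For $\alpha=b+1$, take $\xi=1$.
\end{proof}

\section{Non-existence of $Z_b$-numbers: quartic unit case}
\label{Quartic}

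\begin{theorem}\label{Unit}
Let $b\ge6$ be an integer and $\alpha$ the largest real root of
\[
P(X)=X^4-bX^3-2X^2+1.
\]
Then $\alpha>b$, and for every real $\xi\ne0$ we have $\{\xi\alpha^n\}\ge1/b$ for infinitely many $n\ge0$. In particular, $\beta(b)>b$.
\end{theorem}
\begin{proof}
We have $\alpha>b$ since $P(b)<0$. Write $P=(1-X^2)^2-bX^3$. By Rouch\'e's theorem, $P$ has three roots in the open unit disc. As $P(0)\neq0$, it is irreducible and $\alpha$ is a Pisot number. There is no negative and no purely imaginary root. There are exactly two positive roots, by Descartes' rule and $P(0)>0>P(1)$. So the other conjugates are $r\in(0,1)$ and a pair $\omega,\overline\omega$ with $\omega^2\notin\R$. From
\[
b|\omega|^3=|1-\omega^2|^2>(1-|\omega|^2)^2
\]
we get $P(|\omega|)<0$, that is, $|\omega|>r$.

Suppose that $y_n=b\{\xi\alpha^n\}\in[0,1)$ for all large $n$. Below we only consider large $n$. The digits of $\xi$ satisfy
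\begin{equation}\label{Rec}
by_n=bs_n+y_{n+1}-2y_{n-1}+y_{n-3},
\end{equation}
whence $-2<bs_n<b+2$ and $s_n\in\{0,1\}$.

We show that the words $100$ and $011$ are forbidden. Let $s_{n-1}s_ns_{n+1}=100$. Multiplying (\ref{Rec}) by $b$, and substituting the same relation for $by_{n+1}$ and $by_{n-1}$, we obtain
\begin{equation}\label{Id}
2b+(b^2+4)y_n+2y_{n-4}=y_{n+2}+5y_{n-2}+by_{n-3}.
\end{equation}
The left side is at least $2b$, and the right side is less than $b+6\le 2b$, a contradiction. Next, (\ref{Rec}) is preserved when $(y,s)$ is replaced by $(1-y,1-s)$. Thus the word $011$ gives (\ref{Id}) for a sequence in $(0,1]$. Now the left side is greater than $2b$ and the right side is at most $b+6$, again a contradiction.

Consequently $s$ is eventually constant or eventually alternating. In either case $s_{n+1}=s_{n-1}=s_{n-3}$, so $e=y-s$ satisfies $(\Phi e)_n=0$ by (\ref{Rec}). Moreover $e_n\equiv b\xi\alpha^n\pmod1$, and $e_n\ge0$ if and only if $s_n=0$. Since $s_{2n}$ is eventually constant, Lemma \ref{Sign} with $h=2$ gives $\omega^2>0$, which is false.
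\end{proof}

\section{Non-existence of $Z_b$-numbers: large degree case}
\label{Large}
The number in Theorem \ref{Unit} is only $b+O(1/b)$. Pisot numbers of large degree take us up to the bound of \S\ref{Exist}.

\begin{theorem}\label{Lower}
For each $\gamma_0\in(0,1/2)$, there is $C>0$ with the following property. Let $b$ be a sufficiently large integer, and let $\gamma\in[\gamma_0,1/2]$ with $\gamma b\in\Z$. Then there are infinitely many Pisot numbers $\alpha$ such that $|\alpha-b-\gamma|\le C/b$ and
\[
\tau(\alpha)\ge\frac1b+\frac{1-2\gamma}{b^2}-C\frac{(\log b)^2}{b^3}.
\]
\end{theorem}

For these $\alpha$ we have
\[
t(\alpha)=\frac{b+1}{\alpha^2-1}=\frac1b+\frac{1-2\gamma}{b^2}+O(b^{-3}).
\]
Thus Theorems \ref{Upper} and \ref{Lower} determine $\tau(\alpha)$ up to $O(b^{-3}(\log b)^2)$.

\begin{cor}\label{Threshold}
There is an absolute constant $C'$ such that, for all large $b$,
\[
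b+\frac12-C'\frac{(\log b)^2}{b}\le\beta(b)\le\sqrt{b^2+b+1}<b+\frac12+\frac3{8b}.
\]
\end{cor}
\begin{proof}
The upper bound is Corollary \ref{Root}. For the lower bound, apply Theorem \ref{Lower} with $\gamma_0=1/4$ and $\gamma b=\lfloor b/2-C(\log b)^2\rfloor$. Then $\tau(\alpha)>1/b$, so $\alpha\in\Sb_b$.
\end{proof}

The numbers in Theorem \ref{Lower} satisfy $\alpha^2(\tau(\alpha)-1/\alpha)=1-\gamma+o(1)$ as $b\to\infty$, and $\gamma$ may be taken arbitrarily small. Hence Tijdeman's bound $1/(\alpha-1)$, although improved for each non-integer $\alpha>2$, has the best possible second term:

\begin{cor}
We have $\displaystyle\limsup_{\alpha\to\infty}\alpha^2\left(\tau(\alpha)-\frac1\alpha\right)=1$.
\end{cor}

\section{Proof of Theorem \ref{Lower}}
\label{Proofs}
In this section, the implied constants and the lower bound required of $b$ depend only on $\gamma_0$.

\subsection{Preparation}
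We shall arrange that $b\Phi^{-1}$ is close to
\[
H=1-\gamma z+\gamma z^2 .
\]
Note that $H(1)=1$ and $\|H\|_1\le2$. The zeros of $H$ have modulus $\gamma^{-1/2}\ge\sqrt2$. So $H^{-1}$ and $H^{-2}$ are power series whose $j$-th coefficients are $O((3/4)^j)$, by Cauchy's estimate.

\begin{lem}\label{Norm}
There is $\delta=\delta(\gamma_0)>0$ such that $\|H^{-1}\|_1\le3-\delta$ and $|H(i)|\le1-\delta$ for all $\gamma\in[\gamma_0,1/2]$, where $i=\sqrt{-1}$.
\end{lem}
\begin{proof}
From $(1+\gamma z)H=1+\gamma(1-\gamma)z^2+\gamma^2z^3$, we get $\|H^{-1}\|_1\le(1+\gamma)/(1-\gamma)<3$ for $\gamma<1/2$. For $\gamma=1/2$, the identity
\[
\left(1+\frac z2-\frac{z^2}4-\frac{3z^3}8\right)H=1+\frac{z^4}{16}-\frac{3z^5}{16}
\]
gives $\|H^{-1}\|_1\le17/6<3$. The norm is continuous in $\gamma$, so the first bound follows by compactness. The second follows from $|H(i)|^2=1-2\gamma(1-\gamma)$.
\end{proof}

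Rounding the coefficients of $bH^{-1}$ to integers causes errors at least as large as the term $(1-2\gamma)/b^2$ that we want to detect. Therefore we round so that the errors have a favorable sign. Powers of $1+z$ serve here as in P\'olya's classical theorem on positive polynomials.

\begin{lem}\label{Round}
Let $A=\sum_{j\ge0}A_jz^j$ with $A_0,A_1\in\Z$ and $A_j=O(b(3/4)^j)$. Then there is $R=\sum_{j\ge2}R_jz^j$ such that
\[
A+R\in\Z[z],\qquad \|R\|_1=O(\log b),\qquad H^2R=W+O(1/b)
\]
for some $W\succeq0$.
\end{lem}
\begin{proof}
Put $L=\lceil10\log b\rceil$ and
\[
E=\sum_{j=2}^L(\lceil A_j\rceil-A_j)z^j,\qquad T=4(1+z)^2\sum_{j=2}^{L+4}z^j,\qquad R=E+T-\sum_{j>L}A_jz^j.
\]
The last sum is $O(1/b)$, and the first two assertions follow. The coefficients of $H^2E$ are at most $4$ in modulus, and vanish outside the degrees $2,\dots,L+4$. Since
\[
(1+z)H=1+(1-\gamma)z+\gamma z^3\succeq0,
\]
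we have $H^2T\succeq0$, and its coefficients in these degrees are at least $4$. Hence $W=H^2(E+T)\succeq0$.
\end{proof}

\subsection{Construction of the Pisot numbers}
Let $K\in[\log b,b]$ be a parameter. Apply Lemma \ref{Round} to $-bH^{-1}=-b-\gamma bz-\cdots$ and to $Kz^2H^{-2}$, and denote the resulting series by $R'$ and $R''$. Then
\[
\Psi=bH^{-1}-R'-z^{-1},\qquad B=Kz^2H^{-2}+R''
\]
are Laurent polynomials with integer coefficients. Their values at $1$ and $i$ give
\[
\rho_1:=\left|\frac{\Psi(1)}{B(1)}\right|=\frac bK\left(1+O\Big(\frac{\log b}K\Big)\right),\qquad
\rho_2:=\left|\frac{\Psi(i)}{B(i)}\right|=\frac bK\left(|H(i)|+O\Big(\frac{\log b}K\Big)\right)
\]
when $K/\log b$ is large, with implied constants independent of $K$. By Lemma \ref{Norm}, we can fix $K=c\log b$, with $c$ depending only on $\gamma_0$, so that $B(1)B(i)\neq0$ and $1<\rho_2<\rho_1$.

For a positive multiple $N$ of $4$, define
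\begin{equation}\label{Def}
\Phi=\Psi-z^NB=bH^{-1}-z^{-1}-V,\qquad V=R'+z^NB .
\end{equation}
The series $V$ is divisible by $z^2$, and $H^2V=H^2R'+z^N(Kz^2+H^2R'')$. Thus, uniformly in $N$,
\begin{equation}\label{V}
\|V\|_1=O(\log b),\qquad H^2V=W+O(1/b)\quad\text{for some }W\succeq0 .
\end{equation}

\begin{lem}\label{Pisot}
There is a Pisot number $\alpha=b+\gamma+O(1/b)$ whose minimal polynomial is related to $\Phi$ by {\rm(\ref{Phi})}. If $N$ is large in terms of $b$ and $\gamma$, then no conjugate of maximal modulus among $\alpha_2,\dots,\alpha_d$ is a positive real number.
\end{lem}
\begin{proof}
On the unit circle, $|bz/H|\ge b/2>|1+zV|$. By Rouch\'e's theorem, the integer polynomial $z\Phi$ has exactly one zero in the closed unit disc. For $0\le z\le1/2$,
\[
z\Phi(z)=-1+bz+\gamma bz^2+O(bz^3).
\]
So this zero is $1/\alpha\in(0,2/b)$, where $\alpha=b+\gamma b/\alpha+O(1/b)$. This gives first $\alpha=b+O(1)$, and then $\alpha=b+\gamma+O(1/b)$. The reciprocal polynomial $P$ of $-z\Phi$ is monic with $P(0)\neq0$, and its roots other than $\alpha$ lie in the open unit disc. Hence $P$ is irreducible, and the first assertion follows.

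Now let $N\to\infty$. The functions $w\mapsto\Phi(ie^{w/N})$ converge locally uniformly to $\Psi(i)-e^wB(i)$. By Hurwitz's theorem, $\Phi$ has a zero $z_N$ with $z_N\to i$ and $|z_N|^N\to\rho_2$. Fix $\rho\in(\rho_2,\rho_1)$. For real $z\in[1,\rho^{1/N}]$,
\[
|\Phi(z)|\ge|\Psi(1)|-\rho|B(1)|-o(1)>0 .
\]
Thus for large $N$, every real zero $z>1$ of $\Phi$ exceeds $|z_N|$. In other words, the conjugate $1/z_N$ has greater modulus than any conjugate in $(0,1)$.
\end{proof}

The degree of $\alpha$ tends to infinity with $N$, so we obtain infinitely many numbers. We fix one of them satisfying the second assertion of Lemma \ref{Pisot}.

\subsection{Forbidden words}
Put $G=b\Phi^{-1}$ and $\varepsilon=(\log b)^2/b^2$. From (\ref{Def}) and (\ref{V}),
\begin{equation}\label{Kernel}
G=H\left(1-\frac{H(z^{-1}+V)}b\right)^{-1}=H+\frac{z^{-1}H^2+W}b+D,\qquad \|D\|_1\le C_1\varepsilon,
\end{equation}
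where $C_1$ depends only on $\gamma_0$. Let $\xi\ne0$ and $y_n=b\{\xi\alpha^n\}$. It suffices to derive a contradiction from
\begin{equation}\label{Hyp}
\limsup_{n\to\infty}y_n<1+\frac{1-2\gamma}b-C_1\varepsilon .
\end{equation}

First we bound the digits $s=(\Phi/b)y$. For large $n$ we have $0\le y_n\le1+1/b$. Since $\Phi$ is a Laurent polynomial, $\Phi/b=H^{-1}+O(b^{-1}\log b)$ and $H(1)=1$, Lemma \ref{Norm} gives
\[
\left|s_n-\frac12\right|\le\frac{3-\delta}2+O\left(\frac{\log b}b\right)<\frac32
\]
for large $n$. Thus $s_n\in\{0,1\}$ for all $n\ge n_0$, say. Put $s'_n=s_n$ for $n\ge n_0$ and $s'_n=0$ otherwise. By Lemma \ref{Formula}, we have $y=Gs$ with $s$ bounded, so
\begin{equation}\label{Tail}
\lim_{n\to\infty}\big(y_n-(Gs')_n\big)=0.
\end{equation}

\begin{lem}\label{Words}
Each of the words $010$, $101$ and $0011$ occurs only finitely many times in $s'$.
\end{lem}
\begin{proof}
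By (\ref{Kernel}),
\[
(Gs')_n=s'_n-\gamma s'_{n-1}+\gamma s'_{n-2}+O(b^{-1}\log b).
\]
If $s'_{n-2}s'_{n-1}s'_n=010$, this is less than $-\gamma_0/2$. If $s'_{n-2}s'_{n-1}s'_n=101$, it is greater than $1+\gamma_0/2$. By (\ref{Tail}), neither can happen for large $n$.

Let $s'_{n-2}s'_{n-1}s'_ns'_{n+1}=0011$. Then $(Hs')_n=1$ and $(Ws')_n\ge0$. From
\[
z^{-1}H^2=z^{-1}-2\gamma+(2\gamma+\gamma^2)z-2\gamma^2z^2+\gamma^2z^3
\]
we get $(z^{-1}H^2s')_n=1-2\gamma+\gamma^2s'_{n-3}\ge1-2\gamma$. Hence (\ref{Kernel}) gives
\[
(Gs')_n\ge1+\frac{1-2\gamma}b-C_1\varepsilon .
\]
By (\ref{Hyp}) and (\ref{Tail}), this holds for only finitely many $n$.
\end{proof}

By Lemma \ref{Words}, a sufficiently late occurrence of $01$ would be preceded by $0$ and followed by $1$, which produces $0011$. So $01$ occurs only finitely many times, and $s$ is eventually constant.

If $s_n=1$ for large $n$, then (\ref{Kernel}) and (\ref{Tail}) show that $y_n\to G(1)\ge1+1/b-C_1\varepsilon$, contrary to (\ref{Hyp}). If $s_n=0$ for large $n$, we apply Lemma \ref{Sign} with $h=1$, $\lambda=\xi$ and $e_n=\{\xi\alpha^n\}\ge0$. It gives a positive conjugate of maximal modulus among $\alpha_2,\dots,\alpha_d$, contrary to Lemma \ref{Pisot}. Therefore (\ref{Hyp}) fails for every $\xi\neq0$, and Theorem \ref{Lower} is proved.

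\section{Open problems}
The following questions are not answered here.
\begin{enumerate}
\item Is $\beta(b)>b$ also for $b=2,3,4,5$? By Corollary \ref{Root}, an example for $b=2$ must lie in $(2,\sqrt7]$.
\item Can the factor $(\log b)^2$ be removed from Corollary \ref{Threshold}?
\item Is Theorem \ref{Upper} also sharp up to the second order when $\{\alpha\}>1/2$? The first bound of Lemma \ref{Norm}, which keeps the digits in $\{0,1\}$, fails for $\gamma$ close to $1$.
\item Is every element of $\Sb_b\cap(b,\infty)$ a Pisot or a Salem number? In particular, does every rational $\alpha>2$ have a $Z_2$-number?
\end{enumerate}

\end{document}
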